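\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand\CC{\mathbb{C}}
\newcommand\DD{\mathbb{D}}
\newcommand\cN{\mathcal{N}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cF{\mathcal{F}}
\newcommand\cS{\mathcal{S}}
\newcommand\dbar{\overline{\partial}}
\newcommand\Hp{H_{\overline{\phi}}}
\newcommand\Hz{H_{\overline{z}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Hankel operators and arbitrary weights]{Singular values of Hankel operators on Bergman spaces with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hankel operators $\Hp$ with anti-analytic symbols on the Bergman space $A^2_\omega$ of the unit disc. The weight $\omega$ is only assumed to be integrable and locally bounded away from zero. We attach to $\omega$ a length $\ell$, independent of the symbol, and prove that $\|\Hp\|_{\cS_p}^p\asymp\int|\phi'|^p\ell^{p-2}dA$ for $2<p<\infty$, with constants depending only on $p$. The same estimate holds for the traces of more general functions of $|\Hp|$. For every radial weight, $\ell$ is given explicitly by the Bergman kernel and the estimate holds for all $1<p<\infty$. Finally, no weight admits a nonzero trace class operator $\Hp$, and for every radial weight the critical decay of the singular values is that of $\Hz$.
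\end{abstract}
\maketitle

\section{Introduction}

The Schatten class theory of Hankel operators with anti-analytic symbols has one model statement: $\Hp\in\cS_p$ exactly when the derivative of $\phi$, measured in a suitable metric, is $p$-integrable for the area of that metric. It is due to Peller \cite{Pel} for the Hardy space. For the standard Bergman spaces it was proved by Arazy, Fisher and Peetre \cite{AFP}, after Axler's work on boundedness \cite{Ax}. Rapidly decreasing weights were treated by Lin and Rochberg \cite{LR} and by Galanopoulos and Pau \cite{GP}. Bourass, El-Fallah, Marrhich and Naqos \cite{BEMN} went on to estimate $\Tr h(|\Hp|)$ for convex $h$, and hence the singular values, for a class of weights $\mathcal W^*$ containing these examples. Fan, Wang and Zeng \cite{FWZ} extended their method to general symbols.

These results on Bergman spaces need a regular weight, because their proofs rest on pointwise estimates of the kernel or on H\"ormander's theorem. Work on other radial weights mostly assumes a doubling condition \cite{PPR,DGHY}. Without regularity, the one complete result we know of is the Hilbert--Schmidt identity $\pi\|\Hp\|_{\cS_2}^2=\int|\phi'|^2dA$; see \cite{AFJP}, and \cite{BY} for general radial measures. Our purpose is to show that, for $p>2$, the model statement holds with no regularity at all.\\

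A \emph{weight} is an integrable function $\omega:\DD\to(0,\infty)$ which is bounded below by a positive constant on each compact subset of $\DD$. We write $dA$ for Lebesgue measure, $d\mu=\omega\,dA$, and $\|\cdot\|$ for the norm of $L^2_\omega=L^2(\mu)$. The Bergman space $A^2_\omega$ consists of the holomorphic functions in $L^2_\omega$. Its kernel is $K(z,a)=K_a(z)$, and $P$ is the orthogonal projection onto it. The Hankel operator with symbol $\psi$ is $H_\psi f=(I-P)(\psi f)$.

Let $\phi$ be holomorphic in $\DD$. As in \cite{BEMN}, $\Hp$ is defined on the span of the kernels provided that $\phi K_a\in L^2_\omega$ for all $a$. Testing against $K_b$ then gives
\begin{equation}\label{HK}
\Hp K_a=(\overline\phi-\overline{\phi(a)})K_a .
\end{equation}
If $\Hp$ is not defined, or has no compact extension, we put $\Tr h(|\Hp|)=\infty$.

We now define the metric. For a disc $B=B(a,t)$ in $\CC$, let
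$$
w_B(z)=\left(1+\frac{|z-a|}{t}\right)^{-3}.
$$
Let $\Theta(B)=\Theta(a,t)$ be the least constant with the following property: whenever $f\in A^2_\omega$ and $|v|\le 1_B$, the equation $\dbar u=\pi vf$ has a solution in $\DD$ with
$$
\|u/w_B\|\le \Theta(B)\,t\,\|w_Bf\| .
$$
Fix a sufficiently large absolute constant $A_*$ and put
$$
\ell(a)=\sup\{t>0:\ \Theta(a,t)>A_*\},\qquad a\in\DD .
$$
Thus $\ell(a)$ is the scale above which the $\dbar$-equation can be solved locally near $a$. It satisfies $0<\ell(a)\le1-|a|$.

Let $\cF(p_0,p_1)$ be the class of functions $h$ with $h(0)=0$, positive on $(0,\infty)$, such that $h(t)/t^{p_0}$ is nondecreasing and $h(t)/t^{p_1}$ is nonincreasing. Our main result is the following.

\begin{thm}\label{main1}
Let $\omega$ be any weight, let $2<p_0\le p_1<\infty$ and let $h\in\cF(p_0,p_1)$. For every holomorphic function $\phi$ in $\DD$,
$$
\frac1C\int_\DD h(\ell|\phi'|)\frac{dA}{\ell^2}\le \Tr h(|\Hp|)\le C\int_\DD h(\ell|\phi'|)\frac{dA}{\ell^2},
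$$
where $C$ depends only on $p_0$ and $p_1$. In particular, for $2<p<\infty$,
$$
\Hp\in\cS_p\iff\int_\DD|\phi'|^p\ell^{p-2}dA<\infty .
$$
For $1<p\le2$ we still have $\int_\DD|\phi'|^p\ell^{p-2}dA\le C(p)\|\Hp\|_{\cS_p}^p$.
\end{thm}

The length $\ell$ has an explicit lower bound. Put
$$
\rho(a)=\sup\Big\{r\le1-|a|:\ \int_{B(a,r)}K(z,z)\,d\mu(z)\le\tfrac12\Big\}.
$$
This function is positive and $1$-Lipschitz, and we shall see that $\rho\le\sqrt{A_*}\,\ell$. It is an averaged form of the function $\tau_\omega=(\omega(z)K(z,z))^{-1/2}$ of \cite{BEMN}, and $\rho\asymp\tau_\omega$ when $\omega\in\mathcal W^*$. If the reverse inequality between $\ell$ and $\rho$ holds, we obtain the whole range $p>1$.

\begin{thm}\label{main2}
Suppose that $\ell\le M\rho$ on $\DD$. Let $1<p_0\le p_1<\infty$ and $h\in\cF(p_0,p_1)$. Then
$$
\Tr h(|\Hp|)\asymp\int_\DD h(\rho|\phi'|)\frac{dA}{\rho^2},
$$
with constants depending only on $p_0$, $p_1$ and $M$. Every radial weight satisfies the hypothesis for some $M$.
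\end{thm}

So, for every radial weight and $1<p<\infty$, $\Hp\in\cS_p$ if and only if $\int|\phi'|^p\rho^{p-2}dA<\infty$. The hypothesis also holds for every weight with $\rho(z)\gtrsim1-|z|$, and the condition is then the classical Besov condition. For $\omega=(1-|z|^2)^\alpha$ the constants stay bounded as $\alpha\to-1$, in agreement with Peller's theorem. On the other hand, $\ell$ cannot be replaced by $\rho$ in Theorem \ref{main1}, even if $-\log\omega$ is smooth and subharmonic (Section \ref{Ex}).

The last result extends the cut-off of \cite{AFP} to all weights. It also extends the first assertion of \cite[Theorem 1.2]{BEMN} to all radial weights.

\begin{thm}\label{main3}
Let $\omega$ be any weight and let $\phi$ be nonconstant. Then $\Hp\notin\cS_1$. If moreover $\omega$ is radial and $\Hp$ is compact, then
$$
\sum_{j\le n}s_j(\Hz)\le C(\omega,\phi)\sum_{j\le n}s_j(\Hp),\qquad n\ge1,
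$$
and $s_n(\Hp)=o(s_n(\Hz))$ is impossible.
\end{thm}

Two cases are not settled here. For $1<p<2$ and weights that fail the hypothesis of Theorem \ref{main2}, we obtain only a necessary condition. We also do not characterize boundedness.

The proofs are built on the products $f\widehat g$, where $f\in A^2_\omega$ and $\widehat g$ is the Cauchy transform of an annihilator of $A^2_\omega$. These are the basic objects in Thomson's theory of bounded point evaluations \cite{Th}. From that theory we use a lemma of Aleman, Richter and Sundberg \cite{ARS}, together with Tolsa's theorems on analytic capacity. Some other ideas are adapted from earlier work. Lemma \ref{sphere} is a spherical variant of the dimension count of Berger and Shaw \cite{BS}. The weighted estimate for $P$ in Lemma \ref{Agmon} is in the spirit of \cite{BC}. The summation over scales is modelled on the nearly weakly orthonormal sequences of Rochberg and Semmes \cite{RS}. The definition of $\rho$ imitates the radius that Christ \cite{Ch} attaches to a subharmonic function.\\

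Section 2 sets up the tools and divides $\DD$ into cells of size about $\ell$. Section 3 estimates the contribution of one cell. In Section 4 we add these contributions and prove the trace estimates. Radial weights are treated in Section 5 and the cut-off in Section 6. Section 7 contains an example. An operator-theoretic lemma is proved in the Appendix.

The norm of $\cS_q$ is denoted by $\|\cdot\|_q$, and $\lambda B$ is the concentric dilate of the disc $B$. Unless we say otherwise, the constants $C$ and $c$, and those implied by $\lesssim$ and $\asymp$, do not depend on $\omega$ or $\phi$.

\section{Preliminaries}

\subsection{Cauchy transforms}
Let $\cN=\{\overline g:\ g\perp A^2_\omega\}$. The spaces $A^2_\omega$ and $\cN$ are the annihilators of each other for the pairing $\int fg\,d\mu$. Both are invariant under multiplication by $H^\infty$. For $F\in L^1(\mu)$ put
$$
\widehat F(a)=\int_\DD\frac{F(z)}{z-a}\,d\mu(z).
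$$
The integral converges absolutely for almost every $a$, and by Fubini's theorem
\begin{equation}\label{L1}
\int_{B(a,t)}|\widehat F|\,dA\le2\pi t\int|F|\,d\mu .
\end{equation}
If $f\in A^2_\omega$ and $a\in\DD$, then $(f-f(a))/(z-a)\in A^2_\omega$. Hence
\begin{equation}\label{mod}
\widehat{fg}=f\,\widehat g\quad\text{a.e. on }\DD,\qquad f\in A^2_\omega,\ g\in\cN .
\end{equation}

For $v\in L^\infty(\DD)$ let $\psi_v(z)=\int v(a)(z-a)^{-1}dA(a)$. This is a bounded function with $\dbar\psi_v=\pi v$. Put $X_v=H_{\psi_v}$. Then $X_vf$ is the unique solution of $\dbar u=\pi vf$ that is orthogonal to $A^2_\omega$, and
\begin{equation}\label{form}
\langle X_vf,\overline g\rangle=\int\psi_vfg\,d\mu=\int_\DD v f\,\widehat g\,dA,\qquad f\in A^2_\omega,\ g\in\cN .
\end{equation}
In particular $\pi H_\psi=X_{\dbar\psi}$ if $\psi$ is Lipschitz on $\DD$. By duality, \eqref{form} gives
\begin{equation}\label{Theta}
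\Theta(B)=\sup_{f\in A^2_\omega,\ g\in\cN}\ \frac{\int_{B\cap\DD}|f\widehat g|\,dA}{t\,\|w_Bf\|\,\|w_Bg\|}.
\end{equation}
So $\Theta$ is finite and lower semicontinuous, and $\ell$ is lower semicontinuous.

\begin{lem}\label{trace}
Suppose that $\Hp$ is bounded, that $v\in L^\infty$ has compact support in $\DD$, and that $\Hp^*X_v\in\cS_1$. Then $\Tr(\Hp^*X_v)=\int\phi'v\,dA$.
\end{lem}

\begin{proof}
Write $H=\Hp$. Let $(e_n)$ be an orthonormal basis of $A^2_\omega$ and $K_a^N=\sum_{n\le N}\overline{e_n(a)}e_n$. Since $X_ve_n=(I-P)\psi_{ve_n}$ and $He_n\perp A^2_\omega$,
$$
\sum_{n\le N}\langle X_ve_n,He_n\rangle=\int v(a)\int\frac{\overline{HK_a^N(z)}}{z-a}\,d\mu(z)\,dA(a).
$$
The function $H(K_a-K_a^N)(z)$ is antiholomorphic in $a$, and its $L^2_\omega$ norm in $z$ tends to $0$ locally uniformly in $a$. By the mean value inequality, its supremum over $a\in\operatorname{supp}v$ also tends to $0$ in $L^2_\omega$. As $\int|v(a)||z-a|^{-1}dA(a)$ is bounded, we may replace $K_a^N$ by $K_a$ in the limit.

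By \eqref{HK} the inner integral becomes $\int D\,\overline{K_a}\,d\mu$, where $D=(\phi-\phi(a))/(z-a)$. Write $1=f+(z-a)f_1$ with $f=K_a/K(a,a)$ and $f_1\in A^2_\omega$. Then $Df\in A^2_\omega$, so the integral equals $\langle Df,K_a\rangle+\langle f_1,HK_a\rangle=\phi'(a)$.
\end{proof}

\subsection{The functions $\Theta$ and $\rho$}

\begin{lem}\label{basic}
There is an absolute constant $C_0\ge1$ such that the following hold.
\begin{enumerate}
\item If $B(a,t)\subset B(a',t')$ and $t'\le8t$, then $\Theta(a,t)\le C_0\Theta(a',t')$.
\item If $1-|a|\le Mt$, then $\Theta(a,t)\le C(M)$.
\item If $a\in\DD$ and $t\le\rho(a)$, then $\Theta(a,t)\ge(\rho(a)/t)^2$.
\item If $v$ is supported in $B(a,\rho(a)/20)$, then $\|X_v\|_1\le C\rho(a)\|v\|_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{Theta}.

For the second, let $b$ be the point of modulus $t+\max(1,|a|)$ on the ray through $a$. The function $\kappa=t/(z-b)$ is in $H^\infty$, and $|\kappa|^3\asymp w_B$ on $\DD$ with constants depending on $M$. By \eqref{mod} and \eqref{L1},
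$$
\int_{B\cap\DD}|f\widehat g|\,dA\lesssim\int_B\big|\widehat{\kappa^6fg}\big|\,dA\lesssim t\|w_Bf\|\|w_Bg\|.
$$

Now let $r=\rho(a)$. For $k\in A^2_\omega$ we have $|k(z)|^2\le K(z,z)\|k\|^2$, so at most half of $\|k\|^2$ comes from $B(a,r)$. Hence there is $\lambda\in L^2_\omega$, vanishing on $B(a,r)$, with $\|\lambda\|\le\sqrt2\|K_a\|$ and $\int k\lambda\,d\mu=k(a)$ for all $k\in A^2_\omega$. Put
$$
f=K_a/K(a,a),\qquad g=(z-a)\lambda\in\cN,\qquad F=f\widehat g .
$$
Then $\|f\|\|\lambda\|\le\sqrt2$, the function $F$ is holomorphic in $B(a,r)$, and $F(a)=1$. For $B=B(a,t)$ with $t\le r$ we have $\int_B|F|\,dA\ge\pi t^2$ and $\|w_Bg\|\le t^3r^{-2}\|\lambda\|$. This gives (3).

For $k\in A^2_\omega$, the function $\widehat{kg}$ is holomorphic and bounded by $2\|k\|\|\lambda\|$ in $B(a,r/2)$. Taking $k=f$ and using Schwarz's lemma, we get $|F|\ge1/2$ on $B(a,r/20)$. For $u\in\cN$, \eqref{mod} gives $k\widehat u\cdot F=\widehat{kg}\cdot\widehat{fu}$. Therefore
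$$
\langle X_vk,\overline u\rangle=\int\frac vF\,\widehat{kg}\ \widehat{fu}\,dA .
$$
Expand $\widehat{kg}$ in its Taylor series at $a$. By \eqref{L1}, the $n$th term defines a rank one operator of norm at most $C10^{-n}r\|v\|_\infty$. This proves (4).
\end{proof}

\subsection{Cells}
A half-open dyadic square $R$ has centre $a_R$ and side $t_R$. We put $B_R=B(a_R,t_R)\supset R$ and $w_R=w_{B_R}$.

Let $A\ge A_0$, where $A_0$ is a large absolute constant. The \emph{cells of threshold $A$} are the maximal dyadic squares $Q$ with $\Theta(B_Q)>A$. By Lemma \ref{basic}(2) they satisfy $20B_Q\subset\DD$, and by Lemma \ref{basic}(3) they form a partition of $\DD$. We denote by $\cQ_j$ the set of cells of side $2^{-j}$.

Let $Q$ be a cell, $z\in Q$ and $t\ge t_Q$. The ancestor $R$ of $Q$ with $4t\le t_R<8t$ satisfies $B(z,t)\subset B_R$ and $\Theta(B_R)\le A$. Therefore
\begin{equation}\label{up}
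\Theta(z,t)\le C_0A,\qquad z\in Q,\ t\ge t_Q .
\end{equation}
By Lemma \ref{basic}(3) it follows that
\begin{equation}\label{rhoQ}
\rho\le Ct_Q\quad\text{on }4B_Q .
\end{equation}
In particular the family $(B_Q)$ is locally finite in $\DD$.

We require $A_*\ge C_0A_0$, and we shall only use the thresholds $A_*/C_0$ and $C_0A_*$. Constants that depend on $A$ are therefore absolute. By \eqref{up} and Lemma \ref{basic}(1),
\begin{equation}\label{ellQ}
\ell\le t_Q\ \text{ on }Q\ \text{ if }A=A_*/C_0,\qquad\qquad
\ell\ge4t_Q\ \text{ on }3B_Q\ \text{ if }A=C_0A_* .
\end{equation}

\subsection{Analytic capacity}
Let $\gamma$ denote analytic capacity. For a Borel set it is the supremum over compact subsets, and the capacity of a disc is its radius. We use three known results, with absolute constants. The first two are due to Tolsa \cite{To1}, \cite[Chapters 4 and 6]{To2}.
\begin{enumerate}[(C1)]
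\item For Borel sets $E_i$, $\gamma(\bigcup E_i)\le C\sum\gamma(E_i)$.
\item Let $\nu$ be a finite complex measure. The set of points $a$ where $\int(z-a)^{-1}d\nu(z)$ converges absolutely and has modulus greater than $\lambda$ has capacity at most $C\|\nu\|/\lambda$.
\item (\cite[Lemma B]{ARS}.) There is $\varepsilon_1>0$ such that, if $E\subset\overline\DD$ and $\gamma(E)<\varepsilon_1$, then $|F(0)|\le C\int_{\DD\setminus E}|F|\,dA$ for all polynomials $F$.
\end{enumerate}
By inner regularity of area, (C3) for compact sets implies (C3) for Borel sets.

\subsection{Two inequalities for the class $\cF(p_0,p_1)$}
Let $h\in\cF(p_0,p_1)$ with $p_0>1$. Then $h$ is comparable to the convex function $\int_0^th(s)\,ds/s$. So for holomorphic $F$ and $3B\subset\DD$, where $B$ has radius $t$,
\begin{equation}\label{sub}
h\big(\sup_{2B}|F|\big)\le Ct^{-2}\int_{3B}h(|F|)\,dA .
\end{equation}
In the next lemma, $s_n(x)$ is the decreasing rearrangement of $|x|$ when $x$ is a sequence.

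\begin{lem}\label{Marc}
Let $1\le q_0<p_0\le p_1<q_1<\infty$. Let $T$ be a linear map which is bounded from $\ell^{q}$ to $\cS_{q}$ for $q=q_0,q_1$, or from $\cS_{q}$ to $\ell^{q}$ for $q=q_0,q_1$. Then $\sum h(s_n(Tx))\le C\sum h(s_n(x))$.
\end{lem}

\begin{proof}
Splitting $x$ at height $s$ gives
$$
\#\{n: s_n(Tx)>2s\}\le Cs^{-q_0}\sum_{s_n(x)>s}s_n(x)^{q_0}+Cs^{-q_1}\sum_{s_n(x)\le s}s_n(x)^{q_1}.
$$
Multiply by $h(s)/s$ and integrate over $(0,\infty)$.
\end{proof}

\section{Estimates on one cell}

When a disc $B(a,t)$ is fixed we write $\zeta=(z-a)/t$. The first lemma bounds the kernel at every point and every scale, uniformly in the weight.

\begin{lem}\label{sphere}
For every $a\in\CC$ and $t>0$,
$$
\iint\frac{|\zeta-\zeta'|^2}{(1+|\zeta|^2)(1+|\zeta'|^2)}\,|K(z,z')|^2\,d\mu(z)\,d\mu(z')\le1 .
$$
\end{lem}

\begin{proof}
Fix $r<1$. Let $V$ be the space of polynomials of degree less than $N$ in $L^2(r\DD,\mu)$, and let $K_{r,N}$ be its kernel. Let $E(z)$ be the projection of $\CC^2$ onto the unit vector $e(z)=(1,\overline\zeta)/\sqrt{1+|\zeta|^2}$. Let $T$ be the compression to $V\oplus V$ of multiplication by $E$.

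We have $T\ge0$ and $\Tr T=N$. The operator $T$ vanishes on the pairs $(f,g)$ with $f+\zeta g=0$, which form a space of dimension $N-1$. So its rank is at most $N+1$, and $\Tr T^2\ge N^2/(N+1)$. The fraction in the statement equals $1-|\langle e(z),e(z')\rangle|^2$. Hence the integral over $r\DD\times r\DD$, with $K_{r,N}$ in place of $K$, equals $N-\Tr T^2<1$.

As $N\to\infty$, $K_{r,N}$ tends to the kernel $K_r$ of the closure of the polynomials in $L^2(r\DD,\mu)$. This closure contains the restrictions of the functions in $A^2_\omega$, so $K_r(b,b)\ge K(b,b)$. Let $k$ be a locally uniform limit of $K_r(\cdot,b)$ as $r\to1$. Then $\|k\|^2\le k(b)$ and $k(b)\ge K(b,b)$, which forces $k=K_b$. Thus $K_r\to K$ pointwise, and Fatou's lemma completes the proof.
\end{proof}

\begin{lem}\label{div}
Let $B=B(a,t)$. Every $f\in A^2_\omega$ can be written as $f=f_0+\zeta^3f_1$, where $f_0,f_1\in A^2_\omega$ depend linearly on $f$ and
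$$
\|f_0\|+\|f_1\|\le C(1+\Theta(B))\|w_Bf\| .
$$
The same is true with $\cN$ in place of $A^2_\omega$.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function of $\zeta$, equal to $1$ on $\frac12B$ and supported in $B$. Put $\eta=(1-\chi)\zeta^{-3}$. Then $|\eta|\le Cw_B$ and $|\dbar\eta|\le Ct^{-1}1_B$. By \eqref{form} and \eqref{Theta},
$$
\Big|\int\eta fg\,d\mu\Big|\le C\Theta(B)\|w_Bf\|\|w_Bg\|,\qquad g\in\cN .
$$
So there is $u$, linear in $f$, such that $\|u/w_B\|\le C\Theta(B)\|w_Bf\|$ and $\eta f-u$ annihilates $\cN$. Take $f_1=\eta f-u$ and $f_0=f-\zeta^3f_1=\chi f+\zeta^3u$. The argument is symmetric in $A^2_\omega$ and $\cN$.
\end{proof}

For a cell $Q$, define an operator $X_v^Q$ on $L^2_\omega$ as follows. It vanishes on the orthogonal complement of $w_QA^2_\omega$, its range lies in $w_Q(A^2_\omega)^\perp$, and
$$
\langle X_v^Q\,w_Qf,\ w_Q\overline g\rangle=\langle X_vf,\overline g\rangle,\qquad f\in A^2_\omega,\ g\in\cN .
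$$
Thus $X_vP=(I-P)w_QX_v^Qw_QP$. A bound for $X_v^Q$ expresses that $X_v$ is localized near $Q$.

\begin{prop}\label{cell}
Let $Q$ be a cell. Let $v$ be supported in $4B_Q$, with $|v|\le1/t_Q$.
\begin{enumerate}
\item If $v$ is Lipschitz on $\CC$ and $|\nabla v|\le t_Q^{-2}$, then $\|X_v^Q\|_2\le C$.
\item If $\rho\ge t_Q/M$ on the support of $v$, then $\|X_v^Q\|_1\le C(M)$.
\item There is a Borel set $G_Q\subset4B_Q$, independent of $v$, with two properties. First,
\begin{equation}\label{sample}
\sup_{2B_Q}|F|\le Ct_Q^{-2}\int_{G_Q}|F|\,dA\quad\text{for all $F$ holomorphic in $\DD$}.
\end{equation}
Second, if $v$ vanishes outside $G_Q$, then $\|X_v^Q\|_q\le C(q)$ for all $q>1$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{up}, Lemma \ref{div} applies to $B_Q$ with an absolute constant. By \eqref{mod} and \eqref{form},
$$
\langle X_vf,\overline g\rangle=\sum_{i,j=0}^1\langle X_{v\zeta^{3(i+j)}}f_i,\overline{g_j}\rangle .
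$$
Up to constants, the three classes of functions $v$ are stable under multiplication by $\zeta^3$. So it is enough to prove the bounds for $X_v$ instead of $X_v^Q$. We use $\zeta$ as the variable, so that $B=B_Q$ is the unit disc and $|v|\le1$.

(1) We have $|\nabla\psi_v|\le C(1+|\zeta|^2)^{-1}$. So $\psi_v$ is Lipschitz for the chordal distance, and Lemma \ref{sphere} gives
$$
\|X_v\|_2^2\le\iint|\psi_v(z)-\psi_v(z')|^2|K(z,z')|^2d\mu\,d\mu\le C .
$$

(2) Cover the support of $v$ by $C(M)$ discs of radius $1/(20M)$ centred on it, and apply Lemma \ref{basic}(4) and \eqref{rhoQ}.

(3) Since $\Theta(B)>A$, there are $f\in A^2_\omega$ and $g\in\cN$ with $\|w_Bf\|=\|w_Bg\|=1$ and $\int_B|f\widehat g|\,dA>A$. The measure $\nu=fg\mu$ satisfies $\int(1+|\zeta|)^{-6}d|\nu|\le1$. Let $\nu_1$ be its restriction to $8B$, so that $\|\nu_1\|\le C$. The Cauchy transform of $\nu-\nu_1$ is holomorphic in $8B$, and its fifth derivative is bounded by $C$ on $4B$. Hence
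$$
f\widehat g=\Pi+\widehat{\nu_1}+O(1)\quad\text{a.e. on }4B,
$$
where $\widehat{\nu_1}$ is the Cauchy transform of $\nu_1$ and $\Pi$ is a polynomial of degree at most $4$. By \eqref{L1}, $\int_B|\Pi|\,dA\ge A-C$. For $0<\delta<1$, factoring $\Pi$ shows that $|\Pi|\ge cA\delta^4$ on $4B$ outside the discs of radius $\delta$ centred at its zeros.

Let $E_1$ be the union of these discs and of the set $\{|\widehat{\nu_1}|>cA\delta^4/2\}$. By (C1) and (C2),
$$
\gamma(E_1)\le C\big(\delta+A^{-1}\delta^{-4}\big).
$$
Choose $\delta$ small and then $A_0$ large. Then $\gamma(E_1)$ is as small as we wish, and $|f\widehat g|\ge1$ a.e. on $4B\setminus E_1$.

Decompose $f$ and $g$ by Lemma \ref{div}. The functions $f_i$ and $g_j$ have norms at most $C$, and
\begin{equation}\label{maxij}
\max_{i,j}|f_i\widehat{g_j}|\ge c\quad\text{a.e. on }4B\setminus E_1 .
\end{equation}
Put $\sigma=(|f_0|^2+|f_1|^2+|g_0|^2+|g_1|^2)\mu$. Let $E_2$ be the set of $b$ such that $\sigma(B(b,r))>Lr$ for some $r>0$. By Vitali's covering lemma and (C1), $\gamma(E_2)\le C/L$. For a large absolute constant $L$ we thus have $\gamma(E_1\cup E_2)<\varepsilon_1$. Define $G_Q=4B\setminus(E_1\cup E_2)$. Applying (C3) in the discs $B(b,2)$, $b\in2B$, gives \eqref{sample}.

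Let $v$ vanish outside $G_Q$. After splitting $v$ into four parts, we may assume by \eqref{maxij} that $|f_i\widehat{g_j}|\ge c$ wherever $v\ne0$, for one pair $(i,j)$. By \eqref{mod}, for $k\in A^2_\omega$ and $u\in\cN$,
$$
\langle X_vk,\overline u\rangle=\int_{G_Q}\frac{v}{f_i\widehat{g_j}}\ \widehat{kg_j}\ \widehat{f_iu}\,dA .
$$
By H\"older's inequality for Schatten norms, it remains to show the following. If $e$ is one of the functions $f_i,g_j$, then the operator $T:k\mapsto\widehat{ke}$ from $L^2_\omega$ to $L^2(G_Q,dA)$ satisfies $\|T\|_{2q}\le C(q)$.

The kernel of $T$ is $e(z)/(z-b)$. Let $T_0$ be the part where $|z-b|\ge1$. For $m\ge1$ let $T_m$ be the part where $2^{-m}\le|z-b|<2^{1-m}$. Integrating first in $b$ gives $\|T_m\|_2\le C$ for all $m\ge0$. For $m\ge1$ and $b\in G_Q$,
$$
|T_mk(b)|^2\le4^m\,\sigma(B(b,2^{1-m}))\int_{B(b,2^{1-m})}|k|^2d\mu\le C2^m\int_{B(b,2^{1-m})}|k|^2d\mu .
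$$
Integrating in $b$ gives $\|T_m\|^2\le C2^{-m}$. Hence $\|T_m\|_{2q}\le C2^{-m(1-1/q)/2}$, which is summable for $q>1$.
\end{proof}

\section{Trace estimates for Hankel operators}

Neighbouring cells can have very different sizes, and $\mu$ can charge all the scales near one point. The next lemma controls the interaction between scales.

\begin{lem}\label{Agmon}
Let $Q$ be a cell and $d(z)=t_Q+|z-a_Q|$. For $0\le\alpha,\beta\le1/2$,
\begin{equation}\label{Hardy}
\int_\DD d^{\alpha+\beta-1}|f\widehat g|\,dA\le C\|d^\alpha f\|\|d^\beta g\|,\qquad f\in A^2_\omega,\ g\in\cN .
\end{equation}
Moreover, there is an absolute constant $\theta\in(0,1/2)$ such that
\begin{equation}\label{wP}
\|d^\theta PF\|^2+\|d^\theta(I-P)F\|^2\le2\|d^\theta F\|^2,\qquad F\in L^2_\omega .
\end{equation}
\end{lem}

\begin{proof}
For $i\ge0$ put $r_i=2^it_Q$, $D_i=B(a_Q,r_i)$ and $\eta_i=d\,w_{D_i}/r_i$. Put $D_{-1}=\emptyset$. On $D_i\setminus D_{i-1}$ we have $d\asymp r_i$, and \eqref{up} gives
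$$
\int_{\DD\cap D_i\setminus D_{i-1}}|f\widehat g|\,dA\le Cr_i\|\eta_if\|\|\eta_ig\| .
$$
Indeed, for $i=0$ this follows from \eqref{Theta}. For $i\ge1$, apply \eqref{Theta} to $(z-a_Q)f/r_i$ and $(z-a_Q)g/r_i$, and use \eqref{mod}. Now $\eta_i\le C\min\{d/r_i,(r_i/d)^2\}$, so $\sum_ir_i^{2\alpha}\eta_i^2\le Cd^{2\alpha}$. The Cauchy--Schwarz inequality gives \eqref{Hardy}.

Write $F=f+\overline g$ with $f=PF$ and $g\in\cN$. Since $|\dbar d^{2\theta}|\le\theta d^{2\theta-1}$, \eqref{form} and \eqref{Hardy} give
$$
\Big|\int d^{2\theta}fg\,d\mu\Big|\le C\theta\|d^\theta f\|\|d^\theta g\| .
$$
Choose $\theta$ with $C\theta\le1/2$ and expand $\|d^\theta F\|^2$.
\end{proof}

\begin{prop}\label{synth}
Let $1\le r<q<\infty$. For each cell $Q$, let $v_Q$ be supported in $4B_Q$, with $|v_Q|\le1/t_Q$ and $\|X_{v_Q}^Q\|_r\le1$. Then
$$
\Big\|\sum_Qb_QX_{v_Q}\Big\|_q\le C(r,q)\Big(\sum_Q|b_Q|^q\Big)^{1/q}.
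$$
\end{prop}

\begin{proof}
We may assume that the sum is finite. Put $Z_Q=X_{v_Q}^Q$ and define $\delta>0$ by $(1-2\delta)q=r$. By polar decomposition, $Z_Q=|Z_Q^*|^\delta Y_Q|Z_Q|^\delta$ with $\|Y_Q\|_q\le1$. Hence
$$
X_{v_Q}P=V_Q^*Y_QU_Q,\qquad U_Q=|Z_Q|^\delta w_QP,\qquad V_Q=|Z_Q^*|^\delta w_Q(I-P).
$$
By Lemma \ref{ortho} of the Appendix, it is enough to check its conditions (a) and (b) for the families $(U_Q)$ and $(V_Q)$. The two cases differ only by the exchange of $A^2_\omega$ and $\cN$, so we treat $(U_Q)$.

The cells of $\cQ_j$ belong to one grid. Therefore
\begin{equation}\label{overlap}
\sum_{Q\in\cQ_j}w_Q^2\le\sum_{Q\in\cQ_j}w_Q^{4/3}\le C,
\end{equation}
which gives (a).

Let $j\le k$, $t=2^{-j}$ and $Q'\in\cQ_k$. Put $a'=a_{Q'}$ and $d=2^{-k}+|z-a'|$. Let $f=U_{Q'}^*F$ with $\|F\|\le1$. Then $f=P(w_{Q'}F')$ with $\|F'\|\le1$, and \eqref{wP} gives $\|d^\theta f\|\le C2^{-k\theta}$. We claim that
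\begin{equation}\label{claim}
\sum_{Q\in\cQ_j}\|Z_Qw_Qf\|^2\le Ct^{-2\theta}\|d^\theta f\|^2\le C2^{-2\theta(k-j)} .
\end{equation}
By the definition of $Z_Q$,
$$
\|Z_Qw_Qf\|\le\sup\Big\{\frac1t\int_{4B_Q}|f\widehat g|\,dA:\ g\in\cN,\ \|w_Qg\|\le1\Big\}.
$$

Suppose first that $|a_Q-a'|<5t$. There are boundedly many such cells. On $4B_Q$ we have $d\le10t$, so $t^{-1}\le Ct^{-\theta}d^{\theta-1}$. Write $g=g_0+\zeta^3g_1$ by Lemma \ref{div} for $B_Q$, and apply \eqref{Hardy} for $Q'$ with $\alpha=\theta$ and $\beta=0$. This gives $\|Z_Qw_Qf\|\le Ct^{-\theta}\|d^\theta f\|$.

Suppose next that $D=|a_Q-a'|\ge5t$. Then $|z-a'|\ge D/5$ on $4B_Q$. Apply \eqref{Theta} on $4B_Q$ to the function $(z-a')f/D$, and use \eqref{up}. Since
$$
\frac{|z-a'|}{D}\le\min\Big\{\frac dt,\ 1+\frac{|z-a_Q|}t\Big\}\le\Big(\frac dt\Big)^\theta w_Q^{-1/3},
$$
we obtain $\|Z_Qw_Qf\|\le Ct^{-\theta}\|w_Q^{2/3}d^\theta f\|$. Summing with \eqref{overlap} proves \eqref{claim}.

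Finally, $\|U_Qf\|\le\|Z_Qw_Qf\|^\delta\|w_Qf\|^{1-\delta}$. By H\"older's inequality, \eqref{overlap} and \eqref{claim},
$$
\sum_{Q\in\cQ_j}\|U_QU_{Q'}^*F\|^2\le C2^{-2\theta\delta(k-j)} .
$$
This is condition (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} and of the first assertion of Theorem \ref{main2}]
For a cell $Q$ put
$$
c_Q=t_Q\sup_{2B_Q}|\phi'| .
$$

\emph{The lower estimate.} We show that for either threshold, every weight and every $p_0>1$,
\begin{equation}\label{low}
\sum_Qh(c_Q)\le C\Tr h(|\Hp|).
\end{equation}
We may assume that the right side is finite, so that $\Hp\in\cS_{p_1}$. Let $v_Q$ vanish outside $G_Q$, with $|v_Q|\le1/t_Q$ and $\phi'v_Q=|\phi'|/t_Q$ on $G_Q$. By Propositions \ref{cell}(3) and \ref{synth}, the map $b\mapsto\sum b_QX_{v_Q}$ is bounded from $\ell^q$ to $\cS_q$ for all $1<q<\infty$. By duality, the map $Y\mapsto(\Tr(YX_{v_Q}))_Q$ is bounded from $\cS_q$ to $\ell^q$ for all $1<q<\infty$. By Lemma \ref{trace} and \eqref{sample},
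$$
\Tr(\Hp^*X_{v_Q})=\frac1{t_Q}\int_{G_Q}|\phi'|\,dA\ge c\,c_Q .
$$
Lemma \ref{Marc} now gives \eqref{low}.

\emph{The upper estimate.} Take $A=C_0A_*$. Assume either that $p_0>2$, or that $p_0>1$ and $\ell\le M\rho$. We show that
\begin{equation}\label{upp}
\Tr h(|\Hp|)\le C\sum_Qh(c_Q).
\end{equation}
We may assume that the sum is finite, so that $(c_Q)\in\ell^{p_1}$.

Let $\vartheta_Q$ be a smooth function with $1_Q\le\vartheta_Q\le1$, supported in $B_Q$, with $|\nabla\vartheta_Q|\le C/t_Q$. Enumerate the cells by decreasing size and put
$$
\chi_Q=\vartheta_Q\prod_{Q'\text{ before }Q}(1-\vartheta_{Q'}).
$$
This is a locally finite partition of unity on $\DD$. Each point lies in boundedly many discs $B_{Q'}$ of a given size, so $|\nabla\chi_Q|\le C/t_Q$.

Let $v\in C^1(\DD)$ satisfy
\begin{equation}\label{adm}
t_Q|v|+t_Q^2|\nabla v|\le Cc_Q\quad\text{on every }B_Q .
\end{equation}
Then $\chi_Qv=C'c_Qv_Q$, where $v_Q$ satisfies the hypothesis of Proposition \ref{cell}(1). If $\ell\le M\rho$, it also satisfies that of Proposition \ref{cell}(2), by \eqref{ellQ}. By Proposition \ref{synth} and Lemma \ref{Marc}, the series $Y_v=\sum X_{\chi_Qv}$ converges in $\cS_{p_1}$ and
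$$
\Tr h(|Y_v|)\le C\sum_Qh(c_Q).
$$
For $f\in A^2_\omega$, the function $Y_vf$ is the solution of $\dbar u=\pi vf$ orthogonal to $A^2_\omega$. By Cauchy's estimates, $v=\overline{\phi'}$ satisfies \eqref{adm}. So $Y_{\overline{\phi'}}$ extends $\pi\Hp$, and \eqref{upp} follows, once we know that $\phi K_a\in L^2_\omega$ for all $a$.

To check this, let $\Phi\in C_c^\infty(\CC)$ be the identity on $\DD$, and put $\phi_N=N\Phi(\phi/N)$. For $N\ge\sup c_Q$, both $\dbar\phi_N$ and $\dbar\,\overline{\phi_N}$ satisfy \eqref{adm}, uniformly in $N$. The function $\phi_N$ is bounded, so $\pi H_{\phi_N}=Y_{\dbar\phi_N}$, and likewise for $\overline{\phi_N}$. Hence the commutators $[\overline{\phi_N},P]$ are uniformly bounded.

Let $\eta\in C_c^\infty(\DD)$ be radial about $a$, supported in a small disc, with integral $1$. Then $P(\eta/\omega)=K_a$ and $P(\overline\phi\eta/\omega)=\overline{\phi(a)}K_a$. For large $N$ we obtain
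$$
(\overline{\phi_N}-\overline{\phi(a)})K_a=[\overline{\phi_N},P](\eta/\omega).
$$
Fatou's lemma gives $\phi K_a\in L^2_\omega$.

\emph{From sums to integrals.} Let $p_0>2$. Then $t\mapsto h(tx)/t^{2}$ grows at least like $t^{p_0-2}$. With $A=A_*/C_0$, \eqref{ellQ} gives $\int_Qh(\ell|\phi'|)\ell^{-2}dA\le h(c_Q)$. Together with \eqref{low}, this is the first inequality of Theorem \ref{main1}. With $A=C_0A_*$, \eqref{sub} and \eqref{ellQ} give
$$
h(c_Q)\le C\int_{3B_Q}\Big(\frac{t_Q}\ell\Big)^{p_0-2}h(\ell|\phi'|)\frac{dA}{\ell^2}.
$$
At each point $z$, the sum of $(t_Q/\ell(z))^{p_0-2}$ over the cells with $z\in3B_Q$ is dominated by a geometric series. Together with \eqref{upp}, this is the second inequality.

For $1<p\le2$ and $A=C_0A_*$, \eqref{ellQ} gives $\int_Q|\phi'|^p\ell^{p-2}dA\le c_Q^p$. So \eqref{low} yields the last assertion of Theorem \ref{main1}.

Finally, suppose that $\ell\le M\rho$ and take $A=C_0A_*$. By \eqref{rhoQ} and \eqref{ellQ}, $\rho\asymp t_Q$ on $3B_Q$. So these discs have bounded overlap, and \eqref{sub} gives $\sum h(c_Q)\asymp\int h(\rho|\phi'|)\rho^{-2}dA$. The estimate of Theorem \ref{main2} follows from \eqref{low} and \eqref{upp}.
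\end{proof}

As in \cite{BEMN}, the trace estimates determine the order of the singular values. Put
$$
\mathcal R_\phi(\delta)=\int_{\{\ell|\phi'|>\delta\}}\frac{dA}{\ell^2}.
$$

\begin{cor}
Let $2<p<\infty$, or let $1<p<\infty$ and $\ell\le M\rho$. Then $s_n(\Hp)=O(n^{-1/p})$ if and only if $\sup_{\delta>0}\delta^p\mathcal R_\phi(\delta)<\infty$. In that case,
$$
s_n(\Hp)\asymp n^{-1/p}\iff\liminf_{\delta\to0}\delta^p\mathcal R_\phi(\delta)>0 ,
$$
where the implied constants may depend on $\omega$ and $\phi$.
\end{cor}

\begin{proof}
Choose $p_0<p<p_1$ in the admissible range, and let $h_\delta(t)=\min\{(t/\delta)^{p_0},(t/\delta)^{p_1}\}$. Let $N$ be either $\mathcal R_\phi$ or the counting function of the singular values, and put $J(\delta)=\int N\,dh_\delta$. By Theorems \ref{main1} and \ref{main2}, the two functions $J$ are comparable.

We have $N(\delta)\le J(\delta)$. Conversely, $N(\delta)\le C\delta^{-p}$ for all $\delta$ implies the same bound for $J$. In that case, for some $\varepsilon>0$ and all $L\ge1$,
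$$
J(\delta)\le L^{p_0}N(\delta/L)+CL^{-\varepsilon}\delta^{-p}.
$$
Taking $L$ large, we see that $\liminf\delta^pN(\delta)>0$ if and only if $\liminf\delta^pJ(\delta)>0$.
\end{proof}

\section{Radial weights}

\begin{prop}\label{rad}
Let $\omega$ be radial. If $1/2\le|a|<1$ and $t>\rho(a)$, then $\Theta(a,t)\le C$, where $C$ is absolute.
\end{prop}

We take $A_*$ larger than this constant. Then $\ell(a)\le\rho(a)$ for $|a|\ge1/2$. On $\{|a|\le1/2\}$ the function $\rho$ is bounded below and $\ell\le1$. So the proposition implies the second assertion of Theorem \ref{main2}.

\begin{proof}
By Lemma \ref{basic}(2) we may assume that $t<\min(1/200,1-|a|)$. Then $B=B(a,t)$ satisfies $\int_BK(z,z)\,d\mu>1/2$. For $x\ge0$ put
$$
s=\log|z/a|,\qquad\Psi(x)=\log\int e^{2xs}d\mu,\qquad d\mu_x=e^{2xs-\Psi(x)}d\mu,\qquad m_x=\mu_x(|s|\le4t).
$$
The function $\Psi$ is convex, and $K(z,z)\,d\mu=\sum_{n\ge0}d\mu_n$. Since $|\log(z/a)|\le4t$ on $B$, rotation invariance gives $\sum_nm_n\ge1/(3t)$.

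\emph{A monomial concentrated near the circle $|z|=|a|$.} We have $|(\log m_x)'+\Psi'(x)|\le8t$. Consider the interval $\{|\Psi'|\le108t\}$. On either side of it, $m_x\le1$ decays at rate at least $100t$, so the integers outside it contribute at most $2+1/(50t)$ to $\sum m_n$. Hence it contains at least $1/(4t)$ integers.

Put $N=\lfloor1/(100t)\rfloor$, and choose an integer $n_0$ such that $[n_0-7N,n_0+7N]$ lies in this interval. Then $n_0\ge7N$ and $|\Psi(n_0\pm7N)-\Psi(n_0)|\le8$. Therefore
\begin{equation}\label{conc}
\int e^{14N|s|}d\mu_{n_0}\le2e^8,\qquad\mu_{n_0}(|s|\le1/N)\ge1/2 .
\end{equation}

\emph{Splitting the frequencies.} Let $\vartheta$ be smooth, with $0\le\vartheta\le1$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $f=\sum a_nz^n\in A^2_\omega$ put
$$
f_-=\sum\vartheta\Big(\frac{n-n_0}N\Big)a_nz^n,\qquad f_+=f-f_- .
$$
On each circle centred at $0$, the map $f\mapsto f_-$ is a Fourier multiplier of norm at most $1$. By summation by parts, its kernel is $O(N(N|y|)^{-5})$ for angles $1/N\le|y|\le\pi$. Also $w_B(ze^{iy})\le C(1+N|y|)^3w_B(z)$. Cutting each circle into arcs of angle about $1/N$, we obtain $\|w_Bf_\pm\|\le C\|w_Bf\|$. So it is enough to bound the quotient in \eqref{Theta} for $f_-$ and for $f_+$.

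Let $s_\pm=\max(\pm s,0)$ and
$$
\kappa_-=\frac1N\sum_{i=0}^{N-1}\Big(\frac za\Big)^i,\qquad\kappa_+=\frac1N\sum_{i=0}^{N-1}\Big(\frac az\Big)^i .
$$
We have $|\kappa_\pm|\ge1/2$ on $B$. Summing the geometric series gives $|\kappa_\mp|^3\le Ce^{3Ns_\pm}w_B$ on $\DD$.

\emph{The low frequencies.} Put $F=\kappa_-^3f_-$, a polynomial of degree at most $n_0+4N$. By \eqref{mod} and \eqref{L1}, for $g\in\cN$,
$$
\int_B|f_-\widehat g|\,dA\le C\int_B\big|\widehat{\kappa_-^3Fg}\big|\,dA\le Ct\,\|e^{3Ns_+}F\|\,\|w_Bg\| .
$$
It remains to show that $\|e^{3Ns_+}F\|\le C\|w_Bf_-\|$. On $\{s\le1/N\}$ the inequality $e^{3Ns_+}|F|\le Cw_B|f_-|$ holds pointwise.

Let $\mathcal M(s)$ be the mean of $|F|^2$ on the circle of radius $|a|e^s$. The function $\mathcal M(s)e^{-2(n_0+4N)s}$ is nonincreasing. So for $s>1/N$ and $|s'|\le1/N$,
$$
\mathcal M(s)\le Ce^{2(n_0+4N)s}\,\mathcal M(s')e^{-2n_0s'} .
$$
Average in $s'$ with respect to $\mu_{n_0}$, multiply by $e^{6Ns}$, and integrate in $s$ with respect to $\mu$. By \eqref{conc},
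$$
\int_{s>1/N}e^{6Ns}|F|^2d\mu\le C\int_{|s|\le1/N}|F|^2d\mu\le C\|w_Bf_-\|^2 .
$$

\emph{The high frequencies.} The function $f_+$ vanishes to order at least $n_0\ge7N$ at the origin. So $\kappa_+^6f_+\in A^2_\omega$, and $F=\kappa_+^3f_+$ vanishes to order at least $n_0-3N$. Now $\mathcal M(s)e^{-2(n_0-3N)s}$ is nondecreasing. The previous argument applies, with $s_-$ in place of $s_+$ and $\{s<-1/N\}$ in place of $\{s>1/N\}$.
\end{proof}

\section{The cut-off}

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that $\Hp\in\cS_1$, and fix $k\ge0$. For $j\ge4$ let $\eta_j$ be a smooth radial function with values in $[0,1]$, equal to $0$ for $|z|\le1-2/j$ and to $1$ for $|z|\ge1-1/j$. Put $\psi_j=\eta_jz^{-k-1}$. Then $\dbar\psi_j$ has compact support in $\DD$. By Lemma \ref{trace} and Stokes' formula,
$$
\Tr(\Hp^*H_{\psi_j})=\frac1\pi\int\phi'\,\dbar\psi_j\,dA=\frac{\phi^{(k+1)}(0)}{k!}.
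$$
The functions $\psi_j$ tend to $0$ boundedly on $\DD$. So $H_{\psi_j}\to0$ strongly, and the trace tends to $0$. Hence $\phi$ is constant.

Now let $\omega$ be radial, and let $\phi=\sum\phi_kz^k$ with $\phi_k\ne0$ for some $k\ge1$. The rotations $R_yf(z)=f(e^{iy}z)$ are unitary on $L^2_\omega$ and commute with $P$. By \eqref{HK},
$$
\overline{\phi_k}\,H_{\overline z^k}=\frac1{2\pi}\int_0^{2\pi}e^{iky}R_y\Hp R_y^*\,dy .
$$
So $|\phi_k|\sum_{j\le n}s_j(H_{\overline z^k})\le\sum_{j\le n}s_j(\Hp)$.

Put $b_n=\|z^{n+1}\|^2/\|z^n\|^2$ for $n\ge0$, and $b_n=0$ for $n<0$. This sequence is nondecreasing. The operator $H_{\overline z^k}^*H_{\overline z^k}$ is diagonal in the basis of monomials, with entries
$$
b_n\cdots b_{n+k-1}-b_{n-k}\cdots b_{n-1}\ \ge\ b_0^{k-1}(b_n-b_{n-1}).
$$
Thus $s_j(H_{\overline z^k})\ge b_0^{(k-1)/2}s_j(\Hz)$, which gives the stated inequality. By the first part $\sum s_j(\Hz)=\infty$, so this inequality excludes $s_n(\Hp)=o(s_n(\Hz))$.
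\end{proof}

\section{An example}\label{Ex}

We show that Theorem \ref{main1} fails if $\ell$ is replaced by $\rho$. Fix $\varepsilon>0$. Let $F$ be a polynomial with simple zeros $a_i\in\DD$ such that every point of $\DD$ is within $\varepsilon$ of some $a_i$. Consider
$$
\omega_\delta=\frac1{|F|^2+\delta},\qquad\delta>0 .
$$
The function $-\log\omega_\delta$ is smooth and subharmonic.

Put $f=F/(z-a_i)$. As $\delta\to0$, the integral of $|f|^2\omega_\delta$ over $\DD\cap B(a_i,\varepsilon)$ tends to infinity, while the integral over the rest of $\DD$ stays bounded. Since $K(z,z)\ge|f(z)|^2/\|f\|^2$, we get $\rho\le2\varepsilon$ on $\DD$ for small $\delta$. Hence $\int\rho^{p-2}dA\le\pi(2\varepsilon)^{p-2}$ for $p>2$.

On the other hand, $\|F\|^2\le\pi$. Write $\Hz F=\overline zF-g_\delta$ with $g_\delta$ holomorphic. The functions $g_\delta$ form a normal family. By Fatou's lemma, some limit $g$ satisfies
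$$
\int_\DD|\overline z-g/F|^2dA\le\liminf_{\delta\to0}\|\Hz F\|^2<\infty .
$$
So $g/F$ has no poles, and the left side is at least $\int|z|^2dA=\pi/2$. Thus $\liminf_{\delta\to0}\|\Hz\|^2\ge1/2$, however small $\varepsilon$ is. No inequality $\|\Hz\|_p^p\le C(p)\int\rho^{p-2}dA$ can therefore hold for all weights.

\appendix
\section{Almost orthogonality}

\begin{lem}\label{ortho}
Let $(U_Q)$ be a finite family of contractions on a Hilbert space, indexed by a disjoint union of sets $\cQ_j$. Suppose that, for some $\beta>0$ and all vectors $F$,
\begin{enumerate}[(a)]
\item $\sum_{Q\in\cQ_j}\|U_QF\|^2\le C\|F\|^2$ for all $j$;
\item $\sum_{Q\in\cQ_j}\|U_QU_{Q'}^*F\|^2\le C2^{-\beta(k-j)}\|F\|^2$ whenever $j\le k$ and $Q'\in\cQ_k$.
\end{enumerate}
Let $(V_Q)$ be a second family with the same properties. Then, for $1<q<\infty$,
$$
\Big\|\sum_QV_Q^*Y_QU_Q\Big\|_q\le C'\Big(\sum_Q\|Y_Q\|_q^q\Big)^{1/q},
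$$
where $C'$ depends only on $C$, $\beta$ and $q$.
\end{lem}

\begin{proof}
Factor $Y_Q=T_Q'^*T_Q$ with $\|T_Q\|_{2q}^2=\|T'_Q\|_{2q}^2=\|Y_Q\|_q$. By H\"older's inequality, it is enough to show that the column operator $\mathbf T=(T_QU_Q)_Q$ satisfies
$$
\|\mathbf T\mathbf T^*\|_q\lesssim\Big(\sum_Q\|T_Q\|_{2q}^{2q}\Big)^{1/q}.
$$
Let $\mathbf T_j$ be the part of $\mathbf T$ indexed by $\cQ_j$. Let $x_j(q)$ be the $\ell^{2q}$ norm of $(\|T_Q\|_{2q})_{Q\in\cQ_j}$. We claim that, for some $\beta'=\beta'(q)>0$,
\begin{equation}\label{gram}
\|\mathbf T_j\mathbf T_k^*\|_q\lesssim2^{-\beta'|j-k|}x_j(q)x_k(q).
\end{equation}
For $q=1$ and $q=\infty$ this holds with $\beta'=0$, because the $U_Q$ are contractions and by (a), respectively.

Let $q=2$ and $j\le k$. Consider the linear map $\Gamma$ given by
$$
\Gamma\big((W_Q)_{Q\in\cQ_j}\big)=\Big(\sum_{Q\in\cQ_j}U_{Q'}U_Q^*W_QU_QU_{Q'}^*\Big)_{Q'\in\cQ_k}.
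$$
By (b), its norm on $\ell^\infty(\cS_\infty)$ is $O(2^{-\beta(k-j)})$. Testing on rank one operators and using (a), we see that its norm on $\ell^1(\cS_1)$ is $O(1)$. By interpolation, its norm on $\ell^2(\cS_2)$ is $O(2^{-\beta(k-j)/2})$. Hence
$$
\|\mathbf T_j\mathbf T_k^*\|_2^2=\sum_{Q'\in\cQ_k}\Tr\Big(T_{Q'}^*T_{Q'}\,\Gamma\big((T_Q^*T_Q)_Q\big)_{Q'}\Big)\lesssim2^{-\beta(k-j)/2}x_j(2)^2x_k(2)^2 .
$$
For $j\ne k$, the operator $\mathbf T_j\mathbf T_k^*$ is bilinear in $(T_Q)_{Q\in\cQ_j}$ and $(T_{Q'}^*)_{Q'\in\cQ_k}$; for $j=k$ the same bounds hold for two independent families. Bilinear complex interpolation gives \eqref{gram} for $1<q<\infty$.

Finally, split the block matrix $\mathbf T\mathbf T^*=(\mathbf T_j\mathbf T_k^*)_{j,k}$ into its diagonals. The blocks on one diagonal act between mutually orthogonal subspaces. Therefore
$$
\|\mathbf T\mathbf T^*\|_q\lesssim\sum_{m\in\mathbb Z}2^{-\beta'|m|}\Big(\sum_jx_j(q)^qx_{j+m}(q)^q\Big)^{1/q}\lesssim\Big(\sum_jx_j(q)^{2q}\Big)^{1/q}.\qedhere
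$$
\end{proof}

\end{document}
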